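\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand\hook{\mathbin{\lrcorner}}
\newcommand\CR{{{\mathcal R}^\infty}}
\newcommand\reals{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\CA{{\mathcal A}}
\newcommand\CD{{\mathcal D}}
\newcommand\CE{{\mathcal E}}
\newcommand\CP{{\mathcal P}}
\newcommand\CV{{\mathcal V}}
\newcommand\CL{{\bf L}}
\newcommand\Eop{{\bf E}}
\newcommand\fU{{\mathfrak U}}
\newcommand\an{{\rm an}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\title[The Cohomology of Evolution Systems]{Variational Operators, Darboux Integrals, and the Cohomology of Evolution Systems}
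\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_t=K$ be an evolution system in $n$ space variables, of any order, with any number of unknowns and with no condition on its symbol. We take $K$ smooth if $n=1$ and analytic if $n\geq 2$. Three local properties are shown to be equivalent: every class in $H^{n,2}$ comes from a variational operator, $H^{n,s}$ vanishes for $s\geq 3$, and no total vector field has $n+1$ independent first integrals. When they fail, the defect is infinite dimensional. For $n=1$ the additional classes are all found near generic points. A sufficient condition in terms of the dispersion relation at a single solution is also given.
\end{abstract}

\maketitle

\section{Introduction}

Consider a system of evolution equations
\begin{equation}
\Delta^\alpha=u^\alpha_t-K^\alpha(t,x,u,u_I)=0,\qquad \alpha=1,\ldots,m,\quad x=(x^1,\ldots,x^n),
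\label{sys}
\end{equation}
where the $u_I$ are finitely many $x$-derivatives of $u$. Let $\CE$ be an $m\times m$ matrix of total differential operators in $x$ whose coefficients contain no $t$-derivatives. It is a \emph{variational operator} if
$$
\CE(\Delta)=\Eop(L)
$$
for some Lagrangian $L$, where $\Eop$ is the Euler--Lagrange operator. Such an operator determines a class $\Phi(\CE)$ in the horizontal cohomology $H^{n,2}(\CR)$ of the variational bicomplex of \eqref{sys}. Fels and Yasar \cite{FY} proved that $\Phi$ is an isomorphism when $m=n=1$ and $K$ has order at least two. Their proof rests on the vanishing of $H^{1,s}(\CR)$ for $s\geq3$, and they expect their arguments to extend to systems.

The isomorphism does not hold for every system. For the wave equation $u_t=v_x$, $v_t=u_x$, put $z=u+v$. The form
$$
z_{xx}\,(dx+dt)\wedge d_Vz\wedge d_Vz_x
$$
is $d_H$ closed, but its class comes from no variational operator (see Section \ref{FI}). It is built from the first integrals $x+t$ and $z$ of $D_t-D_x$. The purpose of this article is to show that first integrals are the only obstruction.

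We call \eqref{sys} \emph{Darboux semi-integrable} on an open set of $\CR$ if some nowhere vanishing total vector field $Y$ on that set has first integrals $f_0,\ldots,f_n$ with $df_0\wedge\cdots\wedge df_n\neq0$. Both $Y$ and the $f_j$ may be complex valued. In the following theorem a \emph{box} is one of the basic neighbourhoods defined in Section \ref{prelim}. If $K$ is defined everywhere, then $\CR$ is itself a box.

\begin{Theorem}\label{THA}
Suppose that $K$ is real analytic, or that $K$ is smooth and $n=1$. The following are equivalent.
\begin{enumerate}
\item For every box $U$, the map $\Phi$ is an isomorphism from the space of variational operators on $U$ onto $H^{n,2}(U)$.
\item $H^{n,s}(U)=0$ for every open set $U$ and every $s\geq3$.
\item For some $s\geq3$, the space $H^{n,s}(U)$ is finite dimensional for every box $U$.
\item The system is not Darboux semi-integrable on any open set.
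\end{enumerate}
If these fail, there is a box $U$ for which the cokernel of $\Phi$ and all the spaces $H^{n,s}(U)$, $s\geq3$, are infinite dimensional.
\end{Theorem}

A system in Kovalevskaya form takes the form \eqref{sys} when its lower $t$-derivatives are made new unknowns. The theorem therefore applies to all such systems, and in particular to a scalar equation of any order near a point where its symbol is non-zero.

Several parts and cases of Theorem \ref{THA} are known. The correspondence between variational principles and the $d_V$ \emph{closed} classes in $H^{n,2}$ is due to Khavkine \cite{Kh} and Druzhkov \cite{Dr}; see also \cite{AD}. We give the short proof for \eqref{sys} in Section \ref{VO}. The real question is thus whether every class is closed. The vanishing statement (2) for scalar evolution equations is proved by a symbol argument in \cite{Ve}. Gessler \cite{Ge} obtained it for systems in any number of variables under non-degeneracy conditions, which cover \eqref{sys} when $K$ has order at least two and a non-singular leading symbol. For a hyperbolic second order scalar equation in the plane, Anderson and Kamran \cite{AK} proved (2) when no Laplace invariant vanishes, and constructed classes of every contact degree from first integrals. Jur\'a\v s and Anderson \cite{JA} related the vanishing of Laplace invariants to the method of Darboux. Froehlich \cite{Fr} extended the results of \cite{AK} to a class of overdetermined systems.

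The main new assertion is that (4) implies (2) for an arbitrary system. Leading symbols cannot decide this, since the Liouville and sine-Gordon equations have the same symbol and fall on opposite sides of the theorem. In place of Laplace transformations we use a theorem on tensor powers of differential modules, proved in Section \ref{TP}. Theorem \ref{THA} is deduced from it in Section \ref{FI}.

In Section \ref{CF} we return to one space variable and describe the cohomology with no hypothesis on the system. A \emph{Darboux class} in $H^{n,s}\otimes\CC$ is the class of the $(n,s)$ component of a finite sum of forms $f_0\,df_1\wedge\cdots\wedge df_{n+s}$, where all the functions are first integrals of one total vector field.

\begin{Theorem}\label{THB}
Let $n=1$, let $K$ be smooth, and let $[\omega]\in H^{1,s}(U)$ with $s\geq2$. Every open subset of $U$ contains a box on which
\begin{enumerate}
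\item $[\omega]$ is a sum of at most $m$ Darboux classes, if $s\geq3$;
\item $[\omega]$ is the sum of a class $\Phi(\CE)$ and at most $m$ Darboux classes, if $s=2$.
\end{enumerate}
\end{Theorem}

Example \ref{CS} shows that part (1) is false for $n=5$.

Condition (4) of Theorem \ref{THA} concerns first integrals of all orders. In Section \ref{DP} we show that it can often be verified from one polynomial.

\begin{Theorem}\label{THC}
Let $K$ be analytic. Suppose that $u=0$ is a solution along which the linearization of $K$ is an operator $L(D)$ with constant coefficients. If $\det(\tau-L(\xi))\in\CC[\tau,\xi]$ has no factor of degree one, then statements {\rm(1)--(4)} of Theorem \ref{THA} hold.
\end{Theorem}

This applies to the barotropic Navier--Stokes equations, whose leading symbol is singular, and to semilinear hyperbolic systems such as the periodic Toda equations.

\section{Preliminaries}\label{prelim}

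We fix notation and recall some standard facts; see \cite{An,Ol,Vi}. Repeated indices are summed.

\subsection{The Variational Bicomplex on $\CR$}

The function $K$ is defined on a connected open subset of $\reals\times J^k(\reals^n,\reals^m)$, and $\CR$ is the inverse image of this set in $\reals\times J^\infty(\reals^n,\reals^m)$. Functions and forms have finite order. An \emph{open set} is the inverse image of a non-empty open subset of some $\reals\times J^l$. A \emph{box} is an open set in $\CR$ defined by requiring that $(t,x)$ lie in a ball and that $|u_I-\partial_Ih(x)|<\epsilon$ for $|I|\leq l$, where $h$ is a polynomial. The radius and $\epsilon$ may be infinite.

The total vector fields are the combinations, with function coefficients, of
$$
D_i=\partial_{x^i}+u^\alpha_{Ii}\partial_{u^\alpha_I},\qquad T=\partial_t+D_I(K^\alpha)\partial_{u^\alpha_I}.
$$
The contact forms $\theta^\alpha_I=du^\alpha_I-u^\alpha_{Ii}dx^i-D_I(K^\alpha)dt$ generate the spaces $\Omega^{0,s}$. A total vector field $Z$ acts on $\Omega^{0,s}$ by the Lie derivative $Z\sigma=Z\hook d\sigma$. We have $D_i\theta_I=\theta_{Ii}$ and $T\theta=\CL_K\theta$, where $\CL_Q=(\partial Q/\partial u_I)D_I$ denotes the linearization of a vector $Q$ of functions. A star denotes the formal adjoint.

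\subsection{Densities and Characteristic Forms}

Write $\sigma\equiv\sigma'$ if $\sigma-\sigma'$ is a spatial divergence $D_i\beta^i$. For $s\geq1$ the horizontal complex in the variables $x$ alone is exact below its top degree on every open set \cite{An}. Hence
\begin{equation}
H^{n,s}(U)\cong\{\sigma\in\Omega^{0,s}(U)\mid T\sigma\equiv0\}/\equiv\,,
\label{dens}
\end{equation}
where the class of $dx^1\wedge\cdots\wedge dx^n\wedge\sigma+dt\wedge\beta$ corresponds to its \emph{density} $\sigma$. This identification commutes with $d_V$ up to sign.

Regarding forms as skew tensors gives the inclusion
$$
c:\Omega^{0,s}\to\Omega^{0,1}\otimes\Omega^{0,s-1},\qquad c(\sigma)=\theta^\alpha_I\otimes(\partial_{u^\alpha_I}\hook\sigma),
$$
which commutes with $T$ and the $D_i$. Integration by parts gives $c(\sigma)\equiv\theta^\alpha\otimes\rho_\alpha$ for unique forms $\rho_\alpha=\rho_\alpha(\sigma)\in\Omega^{0,s-1}$, the \emph{characteristic forms} of $\sigma$. Applying the wedge product, and then separately $T$, to this congruence gives
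\begin{equation}
s\,\sigma\equiv\theta^\alpha\wedge\rho_\alpha(\sigma),\qquad \rho(T\sigma)=(T+\CL_K^*)\rho(\sigma).
\label{char}
\end{equation}
In particular $\sigma\equiv0$ if and only if $\rho(\sigma)=0$.

\subsection{Generic Germs}\label{germs}

The following device lets us do linear algebra over a field. Let $\fU$ be a maximal family of open sets that is closed under finite intersections. By Zorn's lemma it can be chosen to contain any given open set. An open set that meets every member of $\fU$ belongs to $\fU$. Let $\FF$ be the ring of complex valued smooth functions defined on members of $\fU$, two functions being identified if they agree on a member. If $f\neq0$ in $\FF$, then $\{f\neq0\}$ meets every member. So $\FF$ is a field.

Suppose that $U\in\fU$, and that some construction can be made near each point of a dense open subset of $U$, in a fixed finite jet space. Make it on each of a maximal family of disjoint small balls. Their union is dense in $U$ and so belongs to $\fU$. The construction can therefore be made over $\FF$. For example, a monic polynomial with non-vanishing discriminant has smooth local roots, so $\FF$ is algebraically closed. Conversely, any finite set of identities over $\FF$ holds on some member of $\fU$.

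Let $M$ be the $\FF$-span of the $\theta^\alpha_I$. When $K$ is analytic, let $\FF_\an$ be the algebraic closure in $\FF$ of the field generated by the complex valued analytic functions on $\CR$, and let $M_\an$ be the $\FF_\an$-span of the $\theta^\alpha_I$. The field $\FF_\an$ is stable under $T$ and the $D_i$, and its elements are represented by analytic functions.

\section{Variational Operators and $H^{n,2}(\CR)$}\label{VO}

The next lemma is essentially known \cite{FY,Kh,Dr}.

\begin{Lemma}\label{Phi}
Let $U$ be a box. A variational operator $\CE$ on $U$ is skew-adjoint, and $-\frac12\theta^\alpha\wedge(\CE\theta)_\alpha$ is the density of a class $\Phi(\CE)\in H^{n,2}(U)$. The map $\Phi$ is injective, and its image is the kernel of $d_V:H^{n,2}(U)\to H^{n,3}(U)$.
\end{Lemma}

\begin{proof}
Let $Q_\alpha$ and $L_0$ be functions on $U$. Off the equation $D_tQ=TQ+\CL_Q\Delta$, so the product rule for $\Eop$ gives
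\begin{equation}
\Eop(Q_\alpha\Delta^\alpha+L_0)=(\CL_Q^*-\CL_Q)\Delta+\Eop(L_0)-(T+\CL_K^*)Q.
\label{prod}
\end{equation}
Integration by parts gives
\begin{equation}
-d_V(Q_\alpha\theta^\alpha)\equiv-\tfrac12\theta^\alpha\wedge((\CL_Q^*-\CL_Q)\theta)_\alpha,\qquad
T(Q_\alpha\theta^\alpha)\equiv((T+\CL^*_K)Q)_\alpha\theta^\alpha.
\label{parts}
\end{equation}

Suppose $\CE$ is variational. The expression $\CE(\Delta)$ is affine in the $u_{tI}$ and contains no higher $t$-derivatives. The same is true of the Lagrangian given by the homotopy formula centred at $u=h(x)$. After integrating by parts in $x$, this Lagrangian has the form $Q_\alpha\Delta^\alpha+L_0$. The $D_I\Delta^\alpha$ are independent coordinates over $U$, so \eqref{prod} implies
\begin{equation}
\CE=\CL_Q^*-\CL_Q,\qquad (T+\CL_K^*)Q=\Eop(L_0).
\label{QL}
\end{equation}
By \eqref{parts} the stated density is congruent to $-d_V(Q_\alpha\theta^\alpha)$, and $T(Q_\alpha\theta^\alpha)\equiv d_VL_0$. It therefore defines a $d_V$ closed class. Its characteristic form is $-\CE\theta$, so $\Phi$ is injective.

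Conversely let $\sigma\in\Omega^{0,2}(U)$ satisfy $T\sigma\equiv0$ and $d_V\sigma\equiv0$. The Euler complex, with $t$ as a parameter, is exact on a box. This gives first $\sigma\equiv-d_V(Q_\alpha\theta^\alpha)$ and then $T(Q_\alpha\theta^\alpha)\equiv d_VL_0$. So the second equation in \eqref{QL} holds. By \eqref{prod} the operator $\CE=\CL_Q^*-\CL_Q$ is variational, and $\Phi(\CE)$ has density $\sigma$.
\end{proof}

The conditions $d_V\sigma\equiv0$ and $T\sigma\equiv0$ are those that define a symplectic operator for the equation in \cite{FY}. Thus ``variational'' may be replaced by ``symplectic'' in Theorem \ref{THA}.

\section{Tensor Powers and Characteristic Forms}\label{TP}

In this section $F\subset F'$ are fields of characteristic zero with commuting derivations $T,D_1,\ldots,D_n$, and $F$ is algebraically closed. Let $\CA=F[D_1,\ldots,D_n]$ and $\CD=\CA[T]$ be the rings of differential operators. Tensor products are taken over $F$, and vector fields act on them by the Leibniz rule. If $N$ is a $\CD$-module, an element of $N\otimes F'$ is called \emph{torsion} if a non-zero operator in $F'[T,D_1,\ldots,D_n]$ annihilates it. For $\lambda\in F^n$ put
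$$
Y_\lambda=T+\lambda^iD_i,\qquad N^\lambda=\{w\in N\mid \dim_F{\rm span}\{w,Y_\lambda w,Y_\lambda^2w,\ldots\}<\infty\}.
$$

\begin{Theorem}\label{tors}
Let $N$ be a $\CD$-module that is free of rank $m$ over $\CA$.
\begin{enumerate}
\item Each $N^\lambda$ is a $\CD$-submodule, and $N/N^\lambda$ is torsion-free over $\CA$. At most $m$ of the $N^\lambda$ are non-zero, and their sum is direct.
\item If $q\geq2$, every torsion element of $N^{\otimes q}\otimes F'$ lies in $\bigoplus_\lambda(N^\lambda)^{\otimes q}\otimes F'$.
\end{enumerate}
\end{Theorem}

The proof passes to pseudodifferential operators, where $N$ breaks into pieces whose symbols are invertible in suitable weights. This adapts the slope decomposition of differential modules over a complete valued field (see \cite{Ke}). On the pieces one can use a symbol argument of the kind found in \cite{Ge,Ve}.

\subsection{Slopes}

The ring $\CA$ is an Ore domain. The order and the principal symbol $a\mapsto\bar a\in F[\xi_1,\ldots,\xi_n]$ extend to its skew field of fractions. Let $\CP$ be the completion of this skew field with respect to the order. Its associated graded ring $G\subset F(\xi)$ is spanned by the homogeneous rational functions. Every non-zero homogeneous element of $G$ is invertible, so the usual linear algebra applies to graded $G$-modules.

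A \emph{connection} is a finite dimensional left $\CP$-vector space $V$ with an additive map $T$ satisfying $T(av)=T(a)v+aTv$. For $Y=Y_\lambda$ we then have
\begin{equation}
Y(av)=aYv+a'v,\qquad a'=T(a)+[\lambda^iD_i,a],\qquad \ord a'\leq\ord a.
\label{leib}
\end{equation}
A $\CP$-subspace is stable under $T$ if and only if it is stable under $Y$.

A basis $e_j$ of $V$ and rational weights $w_j$ define an order function
$$
\ord\sum a_je_j=\max(\ord a_j+w_j).
$$
Any two such functions differ by a bounded amount, and $V$ is complete. The graded space is $\gr V=G^r\subset F(\xi)^r$, where $r=\dim V$. If $\mu\geq0$ and $\ord Ye_j\leq w_j+\mu$ for all $j$, then by \eqref{leib} $Y$ raises order by at most $\mu$. If moreover $\mu>0$, then $Y$ induces a $G$-linear map of degree $\mu$ on $\gr V$. We call its matrix $C(\xi)$ the \emph{symbol} of $Y$ in degree $\mu$. The coefficient of $\tau^{r-j}$ in $\det(\tau-C)$ is homogeneous of degree $j\mu$. Hence every eigenvalue $\kappa$ of $C$, in an algebraic closure of $F(\xi)$, satisfies
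\begin{equation}
\xi_i\,\partial\kappa/\partial\xi_i=\mu\kappa.
\label{euler}
\end{equation}

\begin{Lemma}\label{fit}
Suppose $Y$ raises order by at most a rational number $\mu>0$, with symbol $C$. Then
$$
V_{\rm slow}=\{v\in V\mid \ord Y^jv-j\mu\to-\infty\}
$$
is a subconnection. It is proper if $C$ is not nilpotent, and it is non-zero if $C$ is singular.
\end{Lemma}

\begin{proof}
The set $V_{\rm slow}$ is stable under $Y$. It is a $\CP$-subspace because \eqref{leib} gives $\ord Y^j(av)\leq\ord a+\max_{i\leq j}\ord Y^iv$. If $C$ is not nilpotent, some basis vector satisfies $\ord Y^je_i=w_i+j\mu$ for all $j$.

Suppose $C$ is singular. Choose $\epsilon>0$ so that $1$, $\mu$ and the weights lie in $\epsilon\mathbb Z$. Choose $v_1\neq0$, of order $d$, with symbol in $\ker C$. We construct $v_k$ such that
\begin{equation}
\ord Y^{kr}v_k\leq d+kr\mu-k\epsilon,\qquad \ord(v_{k+1}-v_k)\leq d-k\epsilon .
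\label{iter}
\end{equation}
The first inequality holds for $k=1$. Given $v_k$, the class of $Y^{(k+1)r}v_k$ in degree $d+(k+1)r\mu-k\epsilon$ lies in the image of $C^r$. This is also the image of $C^{(k+1)r}$. The class is therefore that of $Y^{(k+1)r}z$ for some $z$ with $\ord z\leq d-k\epsilon$, and we put $v_{k+1}=v_k-z$.

The limit $v$ of the $v_k$ has order $d$, and \eqref{iter} gives $\ord Y^{kr}v\leq d+kr\mu-k\epsilon$. Since $\ord Y^jv-j\mu$ is non-increasing, $v\in V_{\rm slow}$.
\end{proof}

Let $S$ be a simple connection of dimension $r$, and let $0\neq v\in S$. The vectors $e_j=Y^jv$, $0\leq j<r$, form a basis. Write $Y^rv=\sum a_je_j$ and set
$$
\mu=\max\Big(0,\ \max_j\frac{\ord a_j}{r-j}\Big),\qquad w_j=j\mu .
$$
Then $Y$ raises order by at most $\mu$. If $\mu>0$, its symbol is the companion matrix of a polynomial other than $\tau^r$, and so is not nilpotent. By Lemma \ref{fit} and simplicity $S_{\rm slow}=0$, and hence \emph{the symbol is invertible}. In this case $Y$ raises the order of every non-zero vector by exactly $\mu$.

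It follows that $\mu$ does not depend on $v$. We call it the \emph{slope} of $Y$ on $S$, and we call the order function just constructed \emph{adapted} to $Y$. We say that $S$ has \emph{type} $\lambda$ if $Y_\lambda$ has slope zero. In that case, for $0\neq b\in F^n$, the symbol of $Y_{\lambda+b}$ in degree one is the scalar $b^i\xi_i$. So $S$ has at most one type.

\begin{Lemma}\label{Vlam}
For a connection $V$, let $V_\lambda$ be the set of $v$ for which $\ord Y_\lambda^jv$ is bounded above. Then $V_\lambda$ is a subconnection, all its composition factors have type $\lambda$, and $V/V_\lambda$ has no composition factor of type $\lambda$.
\end{Lemma}

\begin{proof}
The first assertion follows from \eqref{leib}. The second holds because boundedness passes to subquotients.

Suppose order functions are given on a subconnection $V'$ and on $V/V'$, and that $Y=Y_\lambda$ raises both by at most $\mu\geq0$. Lift the basis of $V/V'$ to $V$ and add a large integer to its weights. Then $Y$ raises order on $V$ by at most $\mu$, and if $\mu>0$ its symbol is block diagonal. This has two consequences. First, a connection whose factors all have type $\lambda$ satisfies $V=V_\lambda$. Second, suppose $V'$ is simple of slope $\mu>0$ and $V/V'$ is simple of type $\lambda$. The symbol on $V$ is then $C'\oplus0$ with $C'$ invertible. By Lemma \ref{fit}, $V_{\rm slow}$ is non-zero. It meets $V'$ trivially, so $V=V'\oplus V_{\rm slow}$.

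Using this splitting to exchange adjacent factors, we obtain for any $V$ a composition series in which the factors of type $\lambda$ come first. The subconnection that they form lies in $V_\lambda$. The last assertion now follows from the Jordan--H\"older theorem.
\end{proof}

\subsection{Resonance}

\begin{Lemma}\label{res}
Let $S_1,\ldots,S_q$ be simple connections, with $q\geq2$. If $S_1\otimes\cdots\otimes S_q\otimes F'$ contains a non-zero torsion element $\rho$, then the $S_a$ have a common type.
\end{Lemma}

\begin{proof}
Fix any $Y=Y_\lambda$. Let $\mu_a$ be its slope on $S_a$, and give each $S_a$ an adapted order function. Suppose that $\mu=\max\mu_a$ is positive, and let $C_a$ be the symbol of $Y$ on $S_a$ in degree $\mu$. Thus $C_a$ is invertible if $\mu_a=\mu$, and is zero otherwise. We claim that
\begin{equation}
\mu=1,\ \text{ and for some $b\in F^n$ every $C_a$ has the eigenvalue } b^i\xi_i .
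\label{claim}
\end{equation}

Filter the tensor product by the sum of the orders. Every finite dimensional $F$-subspace of $S_a$ has a basis with linearly independent symbols. Hence the filtration is separated, and its graded space is $\gr S_1\otimes\cdots\otimes\gr S_q\otimes F'$. This embeds in a finite dimensional vector space over $F'(\xi^1,\ldots,\xi^q)$, where $\xi^a=(\xi^a_1,\ldots,\xi^a_n)$ is the variable of the $a$-th factor. On it $D_i$ acts as multiplication by $\zeta_i=\sum_a\xi^a_i$, and $Y$ acts as
$$
C=\sum_a1\otimes\cdots\otimes C_a(\xi^a)\otimes\cdots\otimes1 .
$$
Write a non-zero operator annihilating $\rho$ as $\sum p_jY^j$, with $p_j\in F'[D_1,\ldots,D_n]$. The terms for which $\ord p_j+j\mu$ is largest give a non-trivial relation $\sum\bar p_j(\zeta)C^j\bar\rho=0$. So some eigenvalue of $C$ is algebraic over $F'(\zeta)$. This eigenvalue has the form $\kappa_1+\cdots+\kappa_q$, where $\kappa_a$ is an eigenvalue of $C_a(\xi^a)$.

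The derivation $\partial/\partial\xi^a_i-\partial/\partial\xi^{a'}_i$ annihilates $F'(\zeta)$, and hence everything algebraic over it. Therefore $b^i=\partial\kappa_a/\partial\xi^a_i$ (no sum) is independent of $a$. Since $b^i$ is algebraic over both $F(\xi^1)$ and $F(\xi^2)$, it lies in $F$. Equation \eqref{euler} gives $\mu\kappa_a=b^i\xi^a_i$ for every $a$, and differentiating this gives $\mu b=b$. At least one $C_a$ is invertible, so $b\neq0$. This proves \eqref{claim}.

Now take $Y=T$. If all its slopes vanish, the $S_a$ have type $0$. Otherwise let $b$ be as in \eqref{claim} and put $Y'=T-b^iD_i$. On each $S_a$ this raises order by at most one, and its symbol $C_a-b^i\xi_i$ is singular. By Lemma \ref{fit} and simplicity, every vector of $S_a$ is slow for $Y'$. So all the slopes of $Y'$ are less than one. By \eqref{claim} applied to $Y'$, they all vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tors}]
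Let $V=\CP\otimes_\CA N\supset N$. The elements of $N$ of order at most $d$ form a finite dimensional $F$-space, so
\begin{equation}
N^\lambda=N\cap V_\lambda .
\label{cap}
\end{equation}
The sum $V'=\sum V_\lambda$ is direct, because different $V_\lambda$ have no composition factor in common. Part (1) follows.

A product $V_1\otimes\cdots\otimes V_q\otimes F'$ of connections has a finite filtration whose quotients are products of composition factors. By Lemma \ref{res} it has no non-zero torsion element unless, for some $\lambda$, every $V_a$ has a factor of type $\lambda$.

Let $\rho\in N^{\otimes q}\otimes F'$ be torsion. By Lemma \ref{Vlam} no factor of $V/V'$ has a type. So $\rho$ maps to zero when any one of its slots is projected to $V/V'$, and hence $\rho\in(V')^{\otimes q}\otimes F'$. For the same reason its component in $V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_q}\otimes F'$ vanishes unless the $\lambda_a$ are equal. Thus $\rho=\sum\rho_\lambda$ with $\rho_\lambda\in V_\lambda^{\otimes q}\otimes F'$.

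We can recover $\rho_\lambda$ from $\rho$ by applying the projection $V'\to V_\lambda$ in any single slot. Using the first slot shows that all the other slots of $\rho_\lambda$ lie in $N$. Using the second shows that the first slot does too. By \eqref{cap}, $\rho_\lambda\in(N^\lambda)^{\otimes q}\otimes F'$.
\end{proof}

\subsection{Characteristic Forms for $H^{n,s}(\CR)$, $s\geq 3$}

We return to the modules of Section \ref{germs}. From now on $\CA=\FF[D_1,\ldots,D_n]$. Note that $M^{\otimes q}$ is torsion-free over $\CA$ for $q\geq1$, since $a\in\CA$ multiplies symbols by $\bar a(\zeta)$.

\begin{Corollary}\label{supp}
Let $K$ be smooth, let $s\geq3$, and let $\sigma\in\Lambda^sM$ satisfy $T\sigma\equiv0$. Then $\rho_\alpha(\sigma)\in\bigoplus_\lambda\Lambda^{s-1}M^\lambda$. If $K$ is analytic and $\sigma\not\equiv0$, then $M_\an^\lambda\neq0$ for some $\lambda\in\FF_\an^n$.
\end{Corollary}

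\begin{proof}
By \eqref{char}, $T\rho=-\CL_K^*\rho$. So the $m+1$ elements $T^j\rho_\alpha$, $0\leq j\leq m$, lie in an $\CA$-module with $m$ generators, and are dependent over $\CA$. Thus $\rho_\alpha$ is torsion. Apply Theorem \ref{tors} with $q=s-1$, $F'=\FF$, and $F=\FF$ or $F=\FF_\an$. The summands are skew because the sum is direct.
\end{proof}

\section{First Integrals and $H^{n,s}(\CR)$}\label{FI}

The next two lemmas pass between the modules $M^\lambda$ and first integrals. We work over $\FF$.

\begin{Lemma}\label{cartan}
Let $W\subset M$ be a finite dimensional subspace that is stable under $Y=Y_\lambda$. Suppose that $\lambda$ is real, or that $W$ is spanned by analytic forms, or that $n=1$. Then $W$ lies in the span of the differentials of finitely many first integrals of $Y$.
\end{Lemma}

\begin{proof}
If $\lambda$ is real, replace $W$ by $W+\overline W$. Regard $W$ as a complex Pfaffian system on an open subset of a finite jet space, and let
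$$
\CV=\{v\mid v\hook w=0\ \text{ and }\ v\hook dw\in W\ \text{ for all sections $w$ of $W$}\}
$$
be its space of Cauchy characteristics. On a dense open set $\CV$ has locally constant rank, and there it is closed under brackets \cite[Chapter II]{BC}. Let $J=\CV^\perp\supset W$. Since $Y\hook w=0$ and $Y\hook dw=Yw\in W$, the field $Y$ annihilates $J$. It is therefore enough to show that $J$ is locally spanned by differentials of functions.

In the real case this is the Frobenius theorem. In the analytic case we complexify the coordinates and use the holomorphic Frobenius theorem.

It remains to treat $n=1$ with $\lambda\neq\bar\lambda$. The system $J$ is stable under the Lie derivative along $Y$, since $\CV$ is involutive. Hence $J\cap M\subset M^\lambda$. A form in $J\cap\bar J$ annihilates $Y$ and $\bar Y$, which span the total vector fields, so it lies in $M$. By Theorem \ref{tors}(1),
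\begin{equation}
J\cap\bar J\subset M^\lambda\cap M^{\bar\lambda}=0 .
\label{ell}
\end{equation}
Thus $\CV+\overline\CV$ is the whole complexified tangent bundle. Nirenberg's complex Frobenius theorem \cite{Ni} states that the annihilator of a smooth involutive bundle with this property is locally spanned by differentials of smooth functions.
\end{proof}

\begin{Lemma}\label{rank}
Let $f_1,\ldots,f_p$ be independent first integrals of a total vector field $Y\neq0$, and let $J$ be the span of the $df_j$. Then $J\cap M\neq0$ if and only if $p\geq n+1$. In that case the matrix $(D_if_j)$ has rank $n$, and $Y$ is a multiple of some $Y_\lambda$.
\end{Lemma}

\begin{proof}
The forms $d_Hf_j$ annihilate $Y$, so they span a space of dimension at most $n$. Hence $p\geq n+1$ implies $J\cap M\neq0$.

Suppose $J\cap M\neq0$. A non-zero field $Z=z^iD_i$ annihilating all the $f_j$ would preserve the finite dimensional space $J\cap M$. This is impossible, since $Z$ raises the order of every non-zero element of $M$. So $(D_if_j)$ has rank $n$, and $Y$ is not of the form $z^iD_i$. Finally $p=n+\dim(J\cap M)\geq n+1$.
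\end{proof}

Let $B_Y$ be the algebra of forms generated by the first integrals of $Y$ and their differentials. Its elements satisfy $Y\hook\Theta=0$, so they have no component of horizontal degree $n+1$. Let $\Theta\in B_Y$ have degree $n+s$. The $(n+1,s)$ component of $d\Theta\in B_Y$ is $d_H\Theta^{n,s}$, and it vanishes. So the Darboux class $\langle\Theta\rangle=[\Theta^{n,s}]$ is defined. The $(n,s+1)$ component of $d\Theta$ shows that
\begin{equation}
d_V\langle\Theta\rangle=\langle d\Theta\rangle .
\label{dV}
\end{equation}

Now suppose that $Y$ has $n+1$ independent first integrals. By Lemma \ref{rank} we may take $Y=Y_\lambda$ and name the integrals $y^1,\ldots,y^n,z$, with $g=\det(D_iy^j)\neq0$. Let $\nabla_j$ be the combinations of the $D_i$ for which $\nabla_jy^l=\delta_j^l$. The fields $Y,\nabla_1,\ldots,\nabla_n$ commute, because their brackets are total vector fields that annihilate $t,y^1,\ldots,y^n$. For a first integral $f$, the functions $\nabla_jf$ are again first integrals, and
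\begin{equation}
\phi_f=df-(\nabla_jf)\,dy^j\in M,\qquad Y\phi_f=0,\qquad\nabla_j\phi_f=\phi_{\nabla_jf}.
\label{phif}
\end{equation}
Write $dy=dy^1\wedge\cdots\wedge dy^n$. If $\tau$ is a product of forms $\phi_f$, then $\langle dy\wedge\tau\rangle$ has density $g\tau$. The following lemma extends a construction of \cite{AK}.

\begin{Lemma}\label{many}
If \eqref{sys} is Darboux semi-integrable on an open set, then that set contains a box $U$ such that $d_VH^{n,s-1}(U)$ is infinite dimensional for every $s\geq3$.
\end{Lemma}

\begin{proof}
Choose $U$ on which the objects above are defined, with $g$ and $\phi=\phi_z$ nowhere zero. Choose $\fU$ containing $U$. For a polynomial $p$ in $s$ vector variables $\eta_1,\ldots,\eta_s\in\CC^n$, let $p[\phi]$ be obtained by replacing each monomial $\eta_1^{I_1}\cdots\eta_s^{I_s}$ by $\nabla_{I_1}\phi\otimes\cdots\otimes\nabla_{I_s}\phi$. The $\nabla_I\phi$ are linearly independent, so $p\mapsto p[\phi]$ is injective.

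If $p$ is skew, then $dy\wedge p[\phi]$ is a combination with constant coefficients of the forms $dy\wedge d(\nabla_{I_1}z)\wedge\cdots\wedge d(\nabla_{I_s}z)$. It therefore lies in $dB_Y$, and by \eqref{dV} its class lies in $d_VH^{n,s-1}(U)\otimes\CC$.

The coefficients of $g\nabla_j$ are cofactors of a Jacobian matrix, so $g\nabla_j$ is divergence free. Hence $g\nabla_j\beta\equiv0$ for every tensor $\beta$, and
$$
g\,p[\phi]\equiv g\,\phi\otimes p'[\phi],\qquad p'=p(-\eta_2-\cdots-\eta_s,\eta_2,\ldots,\eta_s).
$$
Write $\phi=P_\alpha\theta^\alpha$, with $P_\alpha\in\CA$ not all zero. The characteristic forms of the class are $P_\alpha^*(g\,p'[\phi])$. Since $M^{\otimes(s-1)}$ is torsion-free over $\CA$, they all vanish only if $p'=0$. Finally, the skew polynomials $\prod_{a<b}(\eta_{a,1}-\eta_{b,1})^{2l+1}$, $l\geq0$, have restrictions $p'$ that are non-zero and of different degrees.
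\end{proof}

For the wave equation in the Introduction we have $y=x+t$. The vertical differential of the form displayed there is, up to sign, the class just constructed with $s=3$ and $l=0$.

\begin{proof}[Proof of Theorem \ref{THA}]
Statement (2) implies (3), and it implies (1) by Lemma \ref{Phi}. By the same lemma the cokernel of $\Phi$ is isomorphic to $d_VH^{n,2}(U)$. So Lemma \ref{many} shows that each of (1) and (3) implies (4), and it also proves the final assertion.

Suppose that (2) fails, and let $\sigma$ be the density of a non-zero class with $s\geq3$. Choose $\fU$ to contain the open set on which $\rho(\sigma)\neq0$. By Corollary \ref{supp}, some $Y_\lambda$ preserves a non-zero finite dimensional subspace $W\subset M$. If $K$ is analytic, $W$ may be taken to be spanned by analytic forms. By Lemmas \ref{cartan} and \ref{rank}, $Y_\lambda$ has $n+1$ independent first integrals on some member of $\fU$. So (4) fails.
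\end{proof}

\begin{Remark}
Suppose $K$ is smooth of order $k\geq2$, and that the determinant of its leading symbol is a non-zero polynomial on a dense set. Then every $Y_\lambda$ raises the order of every non-zero element of $M$ by $k$. So all the $M^\lambda$ vanish, and Corollary \ref{supp} gives (2), and hence (1). This recovers the theorems of \cite{FY} and \cite{Ge} quoted in the Introduction.
\end{Remark}

\section{Canonical Forms for $H^{1,s}(\CR)$}\label{CF}

Let $n=1$ and $D=D_1$. Fix $\lambda$ with $M^\lambda\neq0$. By Lemmas \ref{cartan} and \ref{rank}, $Y=Y_\lambda$ has a first integral $y$ with $g=Dy\neq0$. Put $\nabla=g^{-1}D$. Let $\FF^Y$ be the field of first integrals, and let $E$ be the $\FF^Y$-span of the forms $\phi_f$ in \eqref{phif}. The degree $p$ part of $B_Y$ is $dy\wedge\Lambda^{p-1}E\oplus\Lambda^pE$.

\begin{Lemma}\label{basis}
The kernel of $Y$ in $\Lambda^pM^\lambda$ is $\Lambda^pE$. There is an $\CA$-basis $\psi^1,\ldots,\psi^m$ of $M$ such that, for some $r$, the forms $\psi^1,\ldots,\psi^r$ lie in $E$ and are an $\CA$-basis of $M^\lambda$.
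\end{Lemma}

\begin{proof}
By Lemma \ref{cartan}, $E$ spans $M^\lambda$ over $\FF$. Elements of $E$ that are independent over $\FF^Y$ remain independent over $\FF$: apply $Y$ to a shortest relation with one coefficient equal to $1$. Thus $M^\lambda=\FF\otimes_{\FF^Y}E$, which gives the first assertion.

The rings $\CA=\FF[\nabla]$ and $\FF^Y[\nabla]$ are left and right principal ideal domains, so finitely generated torsion-free modules over them are free. Finitely many elements of $E$ generate $M^\lambda$ over $\CA$. Since $M^\lambda=\FF\otimes_{\FF^Y}E$, they generate $E$ over $\FF^Y[\nabla]$. So $E$ is free, and a basis of $E$ is an $\CA$-basis of $M^\lambda$. It extends to a basis of $M$ because $M/M^\lambda$ is free, by Theorem \ref{tors}(1).
\end{proof}

\begin{Lemma}\label{poin}
A closed form of positive degree in $B_Y$ lies in $dB_Y$.
\end{Lemma}

\begin{proof}
The form involves finitely many first integrals, which we may take to be real if $\lambda$ is real. Let $f_1,\ldots,f_p$ be a maximal independent subset of them. If $\lambda$ is real, the others are locally smooth functions of the $f_j$, and the Poincar\'e lemma in $\reals^p$ applies. Otherwise the argument for \eqref{ell} shows that the $df_j$ and $d\bar f_j$ are independent. The other integrals have differentials in the span of the $df_j$, so they are locally holomorphic functions of the $f_j$. The holomorphic Poincar\'e lemma in $\CC^p$ then applies.
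\end{proof}

\begin{proof}[Proof of Theorem \ref{THB}]
Choose $\fU$ to contain the given open subset. It suffices to prove the assertions over $\FF$.

(1) Let $\sigma$ be the density of $[\omega]$. By Corollary \ref{supp}, $\rho(\sigma)=\sum\rho_\lambda$, where the components of $\rho_\lambda$ lie in $\Lambda^{s-1}M^\lambda$. There are at most $m$ terms. The sum is direct, so each term is annihilated by $T+\CL_K^*$. The forms $\sigma_\lambda=\frac1s\theta^\alpha\wedge\rho_{\lambda,\alpha}$ therefore satisfy $T\sigma_\lambda\equiv0$ and $\sigma\equiv\sum\sigma_\lambda$. Since $s\geq3$, the forms $\rho_\alpha(\sigma_\lambda)$ lie in the ideal generated by $M^\lambda$. By Corollary \ref{supp} applied to $\sigma_\lambda$, they then lie in $\Lambda^{s-1}M^\lambda$.

Fix $\lambda$ and use the basis of Lemma \ref{basis}. There are unique $\gamma_a\in\Lambda^{s-1}M$ with
\begin{equation}
c(\sigma_\lambda)\equiv g\,\psi^a\otimes\gamma_a .
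\label{gam}
\end{equation}
They are $\CA$-linear combinations of the $\rho_\alpha(\sigma_\lambda)$, so they lie in $\Lambda^{s-1}M^\lambda$. We also have $s\sigma_\lambda\equiv g\psi^a\wedge\gamma_a$. Now $c(g\psi^a\wedge\gamma_a)$ equals $g\psi^a\otimes\gamma_a$ plus terms whose first factor is in $M^\lambda$. Uniqueness in \eqref{gam} gives $s\gamma_a=\gamma_a$ for $a>r$, so these $\gamma_a$ vanish.

From $Yy=0$ we get $Tg=-D(\lambda g)$, and hence $T(g\beta)\equiv g\,Y\beta$ for every tensor $\beta$. Applying $T$ to \eqref{gam} now gives $g\psi^a\otimes Y\gamma_a\equiv0$. So $Y\gamma_a=0$, and $\gamma_a\in\Lambda^{s-1}E$. The form
\begin{equation}
\Theta_\lambda=\tfrac1s\,dy\wedge\psi^a\wedge\gamma_a\in dy\wedge\Lambda^sE
\label{Theta}
\end{equation}
lies in $B_Y$, and $\langle\Theta_\lambda\rangle$ has density $\sigma_\lambda$.

(2) By part (1), $d_V[\omega]=\sum\langle\Theta_\lambda\rangle$, with $\Theta_\lambda$ as in \eqref{Theta} for $s=3$. By \eqref{dV}, $\sum\langle d\Theta_\lambda\rangle=0$. The characteristic forms of the terms lie in the independent spaces $\Lambda^3M^\lambda$, so each term vanishes.

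Fix $\lambda$ and write $d\Theta_\lambda=dy\wedge\tau$ with $\tau\in\Lambda^4E$. Then $g\tau\equiv0$, so $\tau=\nabla\beta$ for some $\beta\in\Lambda^4M$. After applying an $\CA$-linear projection $M\to M^\lambda$, we may assume $\beta\in\Lambda^4M^\lambda$. The operator $\nabla$ is injective on $\Lambda^pM$ for $p\geq1$ and commutes with $Y$. Hence $Y\beta=0$, and $\beta\in\Lambda^4E$.

The form $\chi=d(\Theta_\lambda-\beta)\in B_Y$ satisfies $\nabla\hook\chi=\tau-\nabla\beta=0$, so $\chi\in\Lambda^5E$. Then $\nabla\chi=\nabla\hook d\chi=0$, and so $\chi=0$. By Lemma \ref{poin}, $\Theta_\lambda-\beta=d\Xi_\lambda$ with $\Xi_\lambda\in B_Y$. Since $\beta$ has no $(1,3)$ component, $\langle\Theta_\lambda\rangle=d_V\langle\Xi_\lambda\rangle$.

Thus $[\omega]-\sum\langle\Xi_\lambda\rangle$ is $d_V$ closed on some box. Complex conjugation permutes the $\lambda$ with $M^\lambda\neq0$, so the real part of $\sum\langle\Xi_\lambda\rangle$ is again a sum of at most $m$ Darboux classes. Taking real parts and applying Lemma \ref{Phi} completes the proof.
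\end{proof}

\section{The Dispersion Polynomial}\label{DP}

\begin{proof}[Proof of Theorem \ref{THC}]
Suppose that statement (2) of Theorem \ref{THA} fails. By Corollary \ref{supp}, for a suitable $\fU$ some $M_\an^\lambda$ contains an element $w\neq0$. The tensor $w\otimes w$ lies in a finite dimensional $Y_\lambda$-stable space. Hence $Q(w\otimes w)=0$ for some non-zero $Q\in\FF_\an[T,D_1,\ldots,D_n]$. We specialize this relation to $u=0$.

Fix a point $(t_0,x_0)$ in the domain of the zero solution. Let $F'$ be an algebraic closure of the field of rational functions of the $u^\alpha_I$, with coefficients meromorphic at $(t_0,x_0)$. Since $\CR$ is connected, Taylor expansion of $f(t,x,\epsilon u_I)$ in $\epsilon$ embeds the analytic functions on $\CR$ in $F'[[\epsilon]]$. Under this embedding $D_i$ acts on coefficients, and $T$ acts as $T_0+\epsilon T_1+\cdots$. Here the $T_j$ are derivations of $F'$, and $T_0$ is the total $t$-derivative for $u_t=L(D)u$. The embedding extends to an embedding of $\FF_\an$ in the algebraically closed field of Puiseux series over $F'$. It still commutes with the derivations, because derivations extend uniquely to algebraic extensions. Moreover $T\theta=(L(D)+O(\epsilon))\theta$.

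Let $N$ be the free $\CC[D_1,\ldots,D_n]$-module on the $\theta^\alpha$, with $T\theta=L(D)\theta$. The terms of lowest degree in $\epsilon$ of $Q$ and $w$ give a relation $Q_0(w_0\otimes w_0)=0$ in $N\otimes_\CC N\otimes_\CC F'$, with $Q_0\neq0$ and $w_0\neq0$. Theorem \ref{tors}, with $F=\CC$, shows that $N^\nu\neq0$ for some $\nu\in\CC^n$.

The operator $Y_\nu$ is $\CC$-linear on $N$, so it has an eigenvector $p_\alpha(D)\theta^\alpha$, with some eigenvalue $b\in\CC$. Then $p(\xi)(L(\xi)+\nu^i\xi_i-b)=0$. Hence $\tau+\nu^i\xi_i-b$ divides $\det(\tau-L(\xi))$, contrary to the hypothesis.
\end{proof}

\section{Examples}

\begin{Example}
The barotropic Navier--Stokes equations in $n$ space dimensions are
$$
\varrho_t=-{\rm div}(\varrho v),\qquad
v_t=-v^iv_{x^i}+\varrho^{-1}\big(a\,v_{x^ix^i}+b\,{\rm grad}\,{\rm div}\,v-{\rm grad}\,p(\varrho)\big).
$$
Assume that $\varrho>0$, that $p$ is analytic with $p'(1)\neq0$, and that the constants satisfy $a(a+b)\neq0$. The second order symbol is singular, because the first equation has order one. At the solution $\varrho=1$, $v=0$ the dispersion polynomial is
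$$
(\tau-aq)^{n-1}\big(\tau^2-(a+b)q\tau-p'(1)q\big),\qquad q=\xi_1^2+\cdots+\xi_n^2 .
$$
The root of the first factor is not affine in $\xi$. If the second factor had an affine root, its cubic terms would force the root to be constant. Its constant term would then force the root to be zero, contradicting $p'(1)\neq0$. By Theorem \ref{THC}, $H^{n,s}=0$ for $s\geq3$ and $\Phi$ is an isomorphism.

Now let $n=1$ and adjoin a transported quantity, $S_t=-vS_x$. Then $S$ and $S_x/\varrho$ are first integrals of $T+vD$. All four statements of Theorem \ref{THA} fail, whatever the order of the equation for $v$.
\end{Example}

\begin{Example}
Let $u_t=v$, $v_t=u_{xx}-{\rm grad}\,P(u)$, where $u\in\reals^r$ and $P$ is analytic. At a critical point of $P$ with Hessian eigenvalues $h_a$, the dispersion polynomial is $\prod_a(\tau^2-\xi^2+h_a)$. It has no factor of degree one if every $h_a$ is non-zero. So a single non-degenerate critical point implies that $\Phi$ is an isomorphism and that $H^{1,s}=0$ for $s\geq3$. For $r=1$ the vanishing also follows from \cite{AK}. For $r>1$ the result covers the periodic Toda equations, where $P=\sum_{a\in\mathbb Z/(r+1)}\exp(u^a-u^{a+1})$ on the hyperplane $\sum u^a=0$. The potential $P=e^u$ has no critical point. It gives the Liouville equation, which is Darboux integrable, and both conclusions fail.
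\end{Example}

\begin{Example}\label{CS}
We show that Theorem \ref{THB}(1) fails for $n=5$. Let the unknowns be three one-forms $A^a=A^a_idx^i$ on $\reals^5$, with $\partial_tA^a_i=\partial_i\partial_jA^a_j$. In this example write $\theta^a_i=d_VA^a_i$. The Chern--Simons density
$$
\sigma=\varepsilon^{ijklp}\,\theta^1_i\wedge D_j\theta^2_k\wedge D_l\theta^3_p
$$
satisfies $T\sigma\equiv0$, because $T\theta^a_i$ is a gradient. It thus defines a class in $H^{5,3}$.

Let $M'\subset M$ be the submodule generated by the forms $D_i\theta^a_j-D_j\theta^a_i$. The map $\theta^a_i\mapsto D_ie^a$ embeds $M/M'$ in the module $\bigoplus\CA e^a$ of three heat equations, on which every $Y_\lambda$ raises order by two. So every $M^\lambda$ lies in $M'$. By \eqref{phif}, every Darboux class in $H^{5,3}$ then has a density in $\Lambda^3M'$.

Suppose that $\sigma$ were congruent to an element of $\Lambda^3M'$ on some box. Fix $t$ and a section through the box. Evaluate on variations $a_1,a_2,a_3$ of $A^1,A^2,A^3$ respectively, with $a_1$ of compact support. This gives
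$$
\int a_1\wedge da_2\wedge da_3=\int da_1\wedge R(da_2,da_3)
$$
for some bilinear differential operator $R$ on a ball in $\reals^5$. Since $a_1$ is arbitrary and $R$ is local, $\varphi\wedge\varphi'=dR(\varphi,\varphi')$ for all closed two-forms $\varphi,\varphi'$ on any open subset of the ball. Take a tubular neighbourhood of a small copy of $S^2\times S^2$ in the ball, and let $\varphi,\varphi'$ be pulled back from the two area forms. The integral of $\varphi\wedge\varphi'$ over $S^2\times S^2$ is non-zero, which contradicts Stokes' theorem.
\end{Example}

\section{Conclusions}

The isomorphism between variational operators and $H^{n,2}$ holds on every box exactly when the system is nowhere Darboux semi-integrable. The same condition governs all the spaces $H^{n,s}$ with $s\geq3$.

One case is not settled. Suppose $n\geq2$ and $K$ is smooth but not analytic. Semi-integrability still implies that statements (1)--(3) of Theorem \ref{THA} fail. A non-zero class with $s\geq3$ still produces a non-zero module $M^\lambda$, and this yields first integrals if $\lambda$ is real. If $\lambda$ is not real, the system $J$ of Lemma \ref{cartan} need not satisfy \eqref{ell}, and smooth involutive complex systems need not have first integrals \cite{Ni2}. We do not claim that (4) implies (2) in that case.

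\begin{thebibliography}{99}

\bibitem{AD} A. V. Aksenov and K. P. Druzhkov, \emph{On the correspondence between variational principles in Eulerian and Lagrangian descriptions}, arXiv:2110.04235.

\bibitem{An} I. M. Anderson, \emph{The Variational Bicomplex}, Utah State University, 1989.

\bibitem{AK} I. M. Anderson and N. Kamran, \emph{The variational bicomplex for hyperbolic second-order scalar partial differential equations in the plane}, Duke Math. J. \textbf{87} (1997), 265--319.

\bibitem{BC} R. L. Bryant, S. S. Chern, R. B. Gardner, H. L. Goldschmidt and P. A. Griffiths, \emph{Exterior Differential Systems}, Springer, 1991.

\bibitem{Dr} K. P. Druzhkov, \emph{Extendable symplectic structures and the inverse problem of the calculus of variations for systems of equations written in generalized Kovalevskaya form}, J. Geom. Phys. \textbf{161} (2021), 104013.

\bibitem{FY} M. E. Fels and E. Yasar, \emph{Variational operators, symplectic operators, and the cohomology of scalar evolution equations}, arXiv:1902.08178.

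\bibitem{Fr} S. Froehlich, \emph{The variational bi-complex for systems of semi-linear hyperbolic PDEs in three variables}, SIGMA \textbf{14} (2018), 096.

\bibitem{Ge} D. M. Gessler, \emph{On the Vinogradov $\mathcal C$-spectral sequence for determined systems of differential equations}, Differential Geom. Appl. \textbf{7} (1997), 303--324.

\bibitem{JA} M. Jur\'a\v s and I. M. Anderson, \emph{Generalized Laplace invariants and the method of Darboux}, Duke Math. J. \textbf{89} (1997), 351--375.

\bibitem{Ke} K. S. Kedlaya, \emph{$p$-adic Differential Equations}, Cambridge University Press, 2010.

\bibitem{Kh} I. Khavkine, \emph{Presymplectic current and the inverse problem of the calculus of variations}, J. Math. Phys. \textbf{54} (2013), 111502.

\bibitem{Ni} L. Nirenberg, \emph{A complex Frobenius theorem}, Seminars on Analytic Functions I, Institute for Advanced Study, Princeton, 1957, 172--189.

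\bibitem{Ni2} L. Nirenberg, \emph{On a question of Hans Lewy}, Russian Math. Surveys \textbf{29} (1974), 251--262.

\bibitem{Ol} P. J. Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, 1993.

\bibitem{Ve} A. Verbovetsky, \emph{Notes on the horizontal cohomology}, arXiv:math/9803115.

\bibitem{Vi} A. M. Vinogradov, \emph{The $\mathcal C$-spectral sequence, Lagrangian formalism, and conservation laws I, II}, J. Math. Anal. Appl. \textbf{100} (1984), 1--129.

\end{thebibliography}
\end{document}
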